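# No percolation at criticality under heat kernel decay: a proof by packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon and Hutchcroft proved that critical Bernoulli bond percolation has no infinite cluster on a unimodular quasi-transitive graph whose return probabilities are at most $\exp(-ck^\gamma)$ for some $\gamma>1/2$. We give a short elementary proof. A counting argument shows that clusters of size about $n$ can be thickened by a small multiple of $\log n$ with little overlap. The heat kernel bound makes each thickened cluster much larger than the original, so such clusters are rare. The only result quoted in the proof is the mass-transport principle.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite graph. Under $\mathbf P_p$, each edge is open independently with probability $p$. We identify a configuration $\omega$ with its set of open edges, and write $K_x=K_x(\omega)$ for the vertex set of the open cluster of $x$. The critical probability $p_c$ is the infimum of the $p$ for which an infinite cluster exists with positive probability. We write $p_k(v,v)$ for the $k$-step return probability of simple random walk on $G$.

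The graph is *quasi-transitive* if $\operatorname{Aut}(G)$ has finitely many vertex orbits. It is *unimodular* if $|\operatorname{Stab}_u v|=|\operatorname{Stab}_v u|$ whenever $u$ and $v$ are in the same orbit. Such graphs satisfy the **mass-transport principle** ([2], [14, §8.2]). Given a set $\mathcal O$ of orbit representatives, there are weights $\mu(o)>0$, summing to $1$, such that

$$
\sum_{o\in\mathcal O}\mu(o)\sum_{v\in V}F(o,v)=\sum_{o\in\mathcal O}\mu(o)\sum_{v\in V}F(v,o) \tag{MTP}
$$

for every $F:V^2\to[0,\infty]$ invariant under the diagonal action of $\operatorname{Aut}(G)$. Put $\mu_*=\min_o\mu(o)$, which is $1$ if $G$ is transitive. Let $D$ be one more than the maximum degree.

**Theorem.** *Let $G$ be unimodular and quasi-transitive. Suppose that for some $c>0$ and $\gamma\in(1/2,1]$,*

$$
p_k(v,v)\le e^{-ck^\gamma}\qquad\text{for all }v\in V,\ k\ge1. \tag{HK}
$$

*Then $\mathbf P_{p_c}$-almost surely there is no infinite cluster. Moreover, with $\beta=2-1/\gamma$, there are $b,C>0$, depending only on $c,\gamma,D,\mu_*$, such that*

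$$
\mathbf P_p(n\le |K_x|<\infty)\le C\exp\bigl(-b(\log n)^\beta\bigr)\qquad\text{for all }p\in[0,1],\ x\in V,\ n\ge2. \tag{1}
$$

The restriction $\gamma\le1$ loses nothing, since (HK) for a larger exponent implies it for $\gamma=1$. We do not assume $p_c<1$; it follows from the conclusion.

### Previous results

Benjamini and Schramm [4] conjectured that no quasi-transitive graph with $p_c<1$ percolates at $p_c$. Benjamini, Lyons, Peres and Schramm [3] proved this for unimodular nonamenable graphs. Hutchcroft [11], using [3] and work of Timár [16], proved it for graphs of exponential growth. Power-law bounds on cluster sizes in the unimodular case were obtained in [12] for exponential growth and in [13] for nonamenable graphs.

The first assertion of the Theorem is the main theorem of Hermon and Hutchcroft [10, Theorem 1.2], which gave the first examples of intermediate growth. They also bounded $\mathbf E_p\exp((\log|K_x|)^{\beta'})$ uniformly in $p\le p_c$, for each $0\le\beta'<\beta$ [10, Theorems 1.3 and 4.1]. Their proof combines:

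- the two-ghost inequality of [12], proved by a martingale version of the Aizenman–Kesten–Newman method [1];
- a surgery lemma based on the Harris–FKG inequality;
- the passage from (HK) to a spectral profile bound, and from there to an escape estimate for random walk;
- a bootstrap between the two-point function and the cluster volume, started from sharpness of the phase transition.

A 2026 preprint of OpenAI [15] proves the whole conjecture for bond percolation. For exponential growth it quotes [11]. For intermediate growth it combines a two-ghost-type bound, conditional correlation inequalities, a second-moment estimate for depth-first search, and an entropy inequality. That result is much more general than the first assertion above, and we do not reprove it.

### What is new

The contribution is the proof, which uses none of the ingredients just listed. Its core is a deterministic observation about clusters whose sizes are within a factor of two of each other (Lemma 1). This gives a packing inequality valid on every unimodular quasi-transitive graph (Lemma 2). The Theorem follows by substituting into it a Cauchy–Schwarz bound on the size of neighbourhoods (Lemma 3).

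The proof also gives slightly more than [10]. The bound (1) reaches the endpoint exponent $\beta$ and holds for all $p$. It does not require independence of the edges (Section 5).

Several ideas are borrowed. Joining three clusters by a local modification is the idea of Burton and Keane [5]; see [6, 8] for other quantitative versions. Transporting mass from a finite cluster to its surroundings goes back to Häggström [9] and to [2]. As in [10, 12], we open paths of logarithmic length and pass a uniform subcritical bound to $p_c$ by continuity. The log-convexity used in Lemma 3 is a standard heat kernel device; see for example [7].

## 2. The packing inequality

For $K\subseteq V$, let $K^r$ be the set of vertices within graph distance $r$ of $K$. In this section we fix an integer $n\ge1$ and call a cluster $K$ **medium** if $n\le|K|<2n$.

Fix a vertex $x$. For a finite connected subgraph $Y$ of $G$, define

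$$
A_Y=\{\omega:\ Y\text{ meets at least three medium clusters of }\omega,\text{ one of which is }K_x(\omega)\},
$$

$$
A_Y^+=\{\omega\cup E(Y):\ \omega\in A_Y\}.
$$

Here "meets" means "shares a vertex with".

**Lemma 1.** *If the finite connected subgraphs $Y$ and $Z$ are vertex-disjoint, then $A_Y^+\cap A_Z^+=\varnothing$.*

*Proof.* Suppose that $\eta=\omega\cup E(Y)=\omega'\cup E(Z)$, with $\omega\in A_Y$ and $\omega'\in A_Z$. Since $Y$ and $Z$ share no edge, $Z$ is open in $\omega$ and $Y$ is open in $\omega'$.

There is an $\eta$-open path from $x$ to $Y\cup Z$. Stop it at its first vertex in $Y\cup Z$. By symmetry, we may assume that this vertex is in $Z$. The stopped path uses no edge of $Y$, so it is open in $\omega$. Hence all of $Z$ lies in $K_x(\omega)$.

Since $Y$ lies in a single cluster of $\omega'$, at least two of the medium $\omega'$-clusters that meet $Z$ do not meet $Y$. Their $\omega'$-open edges belong to $\eta\setminus E(Y)\subseteq\omega$. As both clusters meet $Z$, both are contained in $K_x(\omega)$. Thus $|K_x(\omega)|\ge2n$, whereas $K_x(\omega)$ is medium. ∎

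We will use the elementary bound

$$
\mathbf P_p(A_Y^+)\ge p^{|E(Y)|}\,\mathbf P_p(A_Y). \tag{2}
$$

To see it, note that the event $\{\omega:\omega\cup E(Y)\in A_Y^+\}$ contains $A_Y$ and depends only on the edges outside $E(Y)$. Its intersection with the event that $Y$ is open is $A_Y^+$.

**Lemma 2 (packing).** *Let $G$ be unimodular and quasi-transitive, let $p\in(0,1]$, and let $r\ge0$ be an integer with $(D^5/p^3)^r\le n$. Then*

$$
\sum_{o\in\mathcal O}\mu(o)\,\mathbf E_p\left[\frac{|K_o^r|}{|K_o|}\,\mathbf 1(n\le|K_o|<2n)\right]\le3. \tag{3}
$$

*Proof.* Call a vertex **crowded** if it is within distance $r$ of at least three medium clusters. We count the uncrowded and the crowded vertices of $K_o^r$ separately.

*Uncrowded vertices.* Let each vertex $u$ of a medium cluster send mass $1/|K_u|$ to each uncrowded vertex of $K_u^r$. An uncrowded vertex receives total mass $1$ from each medium cluster within distance $r$, so no vertex receives more than $2$. Apply (MTP), with $F(u,v)$ the expected mass sent from $u$ to $v$. It shows that uncrowded vertices contribute at most $2$ to the left side of (3).

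*Crowded vertices.* A **tripod** with centre $v$ is an ordered triple of paths in $G$, each starting at $v$ and of length at most $r$. The paths may overlap or have length zero. Their union is a connected subgraph with at most $3r$ edges, and we use the same letter for a tripod and this subgraph.

At most $D^\ell$ paths of length at most $\ell$ start at any given vertex. If two tripods meet, their centres are within distance $2r$. So a given tripod meets at most $D^{2r}D^{3r}=D^{5r}$ tripods, including itself.

Fix $x$. By Lemma 1, each configuration belongs to $A_Y^+$ for at most $D^{5r}$ tripods $Y$. Together with (2), this gives

$$
\sum_{\text{tripods }Y}\mathbf P_p(A_Y)\le p^{-3r}\sum_{\text{tripods }Y}\mathbf P_p(A_Y^+)\le (D^5/p^3)^r\le n.
$$

If $K_x$ is medium and $v\in K_x^r$ is crowded, then $A_Y$ occurs for some tripod $Y$ with centre $v$: take shortest paths from $v$ to $K_x$ and to two other medium clusters within distance $r$. Therefore

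$$
\mathbf E_p\bigl[\#\{v\in K_x^r: v\text{ is crowded}\}\,\mathbf 1(K_x\text{ is medium})\bigr]\le n.
$$

This holds for every $x$, and a medium cluster has at least $n$ vertices. Hence crowded vertices contribute at most $1$ to the left side of (3). ∎

## 3. Neighbourhoods are large

**Lemma 3.** *Assume (HK). For every finite nonempty $K\subset V$ and all integers $m\ge1$ and $0\le r\le m$,*

$$
\frac{|K|}{|K^r|}\le D\left(|K|\,e^{-cm^\gamma}\right)^{r/m}.
$$

*Proof.* Let $\pi(S)=\sum_{v\in S}\deg v$. The transition operator $P$ of simple random walk is self-adjoint on $\ell^2(V,\pi)$. Using the norm of this space, put

$$
a_k=\|P^k\mathbf 1_K\|^2/\pi(K)>0 .
$$

We apply Cauchy–Schwarz three times.

First, $\|P^k\mathbf 1_K\|^2=\langle P^{k-1}\mathbf 1_K,P^{k+1}\mathbf 1_K\rangle$ for $k\ge1$, so $a_k^2\le a_{k-1}a_{k+1}$. Thus $\log a_k$ is convex in $k$. Since $a_0=1$, we get $a_r\le a_m^{r/m}$.

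Second,

$$
\|P^m\mathbf 1_K\|^2\le|K|\sum_{v\in K}\|P^m\mathbf 1_{\{v\}}\|^2=|K|\sum_{v\in K}\deg(v)\,p_{2m}(v,v),
$$

so $a_m\le|K|e^{-cm^\gamma}$.

Third, $P^r\mathbf 1_K$ vanishes outside $K^r$, and its integral against $\pi$ is $\pi(K)$. So $\pi(K)^2\le\pi(K^r)\,\|P^r\mathbf 1_K\|^2$, that is, $\pi(K)/\pi(K^r)\le a_r$.

The lemma follows from these three bounds and $|S|\le\pi(S)\le D|S|$. ∎

## 4. Proof of the Theorem

We may assume $c\le1$. Suppose first that $p\ge1/D$. Put $\varepsilon=1/(8\log_2D)$, and for each integer $j\ge1$ take

$$
n=2^j,\qquad r=\lfloor\varepsilon j\rfloor,\qquad m=\lceil(3j/c)^{1/\gamma}\rceil .
$$

Then $(D^5/p^3)^r\le D^{8r}\le n$ and $r\le j\le m$, so Lemmas 2 and 3 both apply.

If $2^j\le|K|<2^{j+1}$, then $|K|e^{-cm^\gamma}\le 2^{j+1}e^{-3j}\le e^{-j}$. Also, since $m\le2(3j/c)^{1/\gamma}$,

$$
\frac{jr}{m}\ge\frac{\varepsilon j^2}{m}-1\ge a j^\beta-1,\qquad\text{where } a=\frac\varepsilon2\left(\frac c3\right)^{1/\gamma}.
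$$

Lemma 3 therefore gives

$$
\frac{|K^r|}{|K|}\ge\frac{e^{jr/m}}{D}\ge\frac{\exp(aj^\beta)}{eD}. \tag{4}
$$

Substitute (4) into (3), and keep only the term of the orbit of $x$. This gives

$$
\mathbf P_p(2^j\le|K_x|<2^{j+1})\le\frac{3eD}{\mu_*}\exp(-aj^\beta). \tag{5}
$$

Since $\gamma>1/2$, we have $\beta>0$, and the right side is summable in $j$.

Now let $n\ge2$ be arbitrary, and put $J=\lfloor\log_2n\rfloor\ge\frac12\log n$. Summing (5) over $j\ge J$ gives

$$
\mathbf P_p(n\le|K_x|<\infty)\le\frac{3eD}{\mu_*}\,e^{-aJ^\beta/2}\sum_{j\ge1}e^{-aj^\beta/2}.
$$

This proves (1) for $p\ge1/D$, with $b=a/4$.

The expected number of open self-avoiding paths of length $k$ from $x$ is at most $((D-1)p)^k$. Hence $p_c\ge1/(D-1)>1/D$. For $p<1/D$, the bound (1) now follows by monotonicity:

$$
\mathbf P_p(|K_x|\ge n)\le\mathbf P_{1/D}(|K_x|\ge n)=\mathbf P_{1/D}(n\le|K_x|<\infty).
$$

Finally, for $p<p_c$ all clusters are almost surely finite, so (1) reads

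$$
\mathbf P_p(|K_x|\ge n)\le C\exp\bigl(-b(\log n)^\beta\bigr). \tag{6}
$$

The event $\{|K_x|\ge n\}$ depends only on the finitely many edges within distance $n$ of $x$. Its probability is therefore continuous in $p$, and (6) also holds at $p=p_c$. Letting $n\to\infty$ gives $\mathbf P_{p_c}(|K_x|=\infty)=0$. Since $V$ is countable, there is almost surely no infinite cluster at $p_c$. ∎

The moment bounds of [10, Theorems 1.3 and 4.1] follow at once. For $0\le\beta'<\beta$ and $p\le p_c$, (6) gives

$$
\mathbf E_p\exp\bigl((\log|K_x|)^{\beta'}\bigr)\le e+C\sum_{j\ge1}\exp\bigl((j+1)^{\beta'}-b(j\log2)^\beta\bigr)<\infty .
$$

## 5. Two extensions

Neither extension is needed for the Theorem. In both, $G$ is unimodular and quasi-transitive.

**Dependent percolation.** Assume (HK) with $\gamma\in(1/2,1]$. Let $\mathbf P$ be any $\operatorname{Aut}(G)$-invariant bond percolation in which each edge, conditionally on all the others, is open with probability at least $p>0$. Then (2) still holds, by the same argument. Lemma 2 used only (2) and invariance. Taking $\varepsilon=1/\log_2(D^5/p^3)$ in Section 4, we obtain (5), and hence (1), for $\mathbf P$. The constants now also depend on $p$.

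**An isoperimetric hypothesis.** The assumption (HK) was used only to obtain (4). Suppose instead that, for some $c>0$ and $0\le\delta<1$, every finite nonempty set $K$ satisfies

$$
|K^1\setminus K|\ge \frac{c\,|K|}{(\log(2|K|))^{\delta}} .
$$

Take $j$ and $r$ as in Section 4, and let $|K|<2^{j+1}$. For $i\le r$ we have $|K^i|\le D^r|K|\le2^{2j+1}$, so $\log(2|K^i|)\le3j$. Applying the hypothesis $r$ times gives

$$
|K^r|/|K|\ge\bigl(1+c(3j)^{-\delta}\bigr)^{\lfloor\varepsilon j\rfloor}.
$$

This is a bound of the form (4), with different constants and $\beta=1-\delta$. Both conclusions of the Theorem therefore hold with this value of $\beta$. The corresponding consequence in [10] requires $\delta<1/2$.
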